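# Information Geometry Approach to Estimation in Markov Chains with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation from one trajectory of length $n$ of an unknown Markov chain whose number $k$ of states is not small compared with $n$. The targets are the potential function of the exponential family generated by the chain, and its derivatives. For transition probabilities of order $1/k$, we show that the Cramér–Rao bound for the potential function is attainable if and only if $k=o(n)$. Beyond this range, we derive the exact local minimax variance and attain it in polynomial time. This variance has a phase transition. For a bi-stochastic matrix with $n/k\to c$, the rate $\sqrt n$ is achievable exactly when a relative Rényi entropy of order 2 is smaller than $\log\frac{c}{1-e^{-c}}$. For a continuous state space, we show that the minimax mean square error for the asymptotic variance $\sigma^2$ is $(4+o(1))\sigma^4\log n/(n\log\log n)$.

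**MSC:** 62M05. **Keywords:** exponential family, Perron–Frobenius eigenvalue, relative Rényi entropy, asymptotic efficiency, asymptotic variance.

## 1. Introduction

Information geometry describes a statistical model through one convex function, its potential. For Markov chains, Nakagawa and Kanaya [NK] and Nagaoka [Na] identified the potential with the logarithm of the Perron–Frobenius eigenvalue of a tilted transition matrix. Hayashi and Watanabe [HW] built an estimation theory on this function. They asked for an efficient estimator that needs little computation, and for a computable formula for its error. They obtained both for a fixed finite state space. They left the continuous case open and expected the cardinality of the space to be inessential.

The largest model in [HW] is the family of all positive transition matrices, and there the cardinality does matter. When $k$ is comparable with $n$, a typical state is visited a bounded number of times, so no row of the matrix can be estimated. Yet the Cramér–Rao bound for the potential function remains of order $1/n$. This raises three questions.

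1. Is that bound still attainable?
2. If not, what is the correct bound, and which estimator attains it?
3. How well can the Fisher information itself be estimated on a continuous space?

This paper answers these questions for transition densities bounded above and below. Firstly, the Cramér–Rao bound for the potential function is attainable only for $k=o(n)$. Secondly, the correct bound is given by the resolvent of an explicit matrix, and a sum over self-avoiding paths attains it. When the resolvent diverges, no estimator is $\sqrt n$-consistent. Thirdly, we find the exact minimax risk for the Fisher information $\phi''(0)$, the asymptotic variance of the sample mean, on a continuous space.

The classical bound fails because scores depending on a single transition are no longer the only ones. By attaching small random signs to the states, we realize scores that depend on the whole tree of observed transitions leading to a state. The efficient influence function lies in their closure.

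Section 2 states the results. Section 3 expresses the new bound on a random tree, and Section 4 evaluates moments of transition counts. Section 5 constructs the estimator, and Section 6 proves its optimality. Section 7 treats the continuous case. Appendix A compares the results with earlier work, and Appendices B and C prove two lemmas.

## 2. Summary of results

We first fix notation. Let $\mathcal X$ have $k$ elements, and let $W(x,y)$ be the probability of the move from $x$ to $y$. For a constant $B>1$, we assume
$$B^{-1}\le kW(x,y)\le B,\qquad |g(x,y)|\le B,\tag{2.1}$$
where the generator $g$ is known and $W$ is unknown. We observe the stationary chain $X_1,\dots,X_n$, whose marginal is $\pi$. The objects $k,W,g$ may depend on $n$ arbitrarily, so all limits are uniform.

Let $\lambda_\theta$ be the Perron–Frobenius eigenvalue of $W\circ e^{\theta g}$, where $\circ$ is the entrywise product. The potential function is $\phi_W(\theta):=\log\lambda_\theta$. For fixed $\theta_0\in\mathbb R$ and an integer $p\ge0$, our target is
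$$\psi(W):=\phi_W^{(p)}(\theta_0).$$
The cases $p=1$ and $p=2$ are the expectation parameter and the Fisher information.

Put $h_\theta:=e^{\theta g}/\lambda_\theta$ and $M_\theta:=W\circ h_\theta$. Normalize the left and right Perron–Frobenius eigenvectors of $M_\theta$ by $\pi v_\theta=u_\theta v_\theta=1$. The exponential family generated by $W$ is $W_\theta(x,y)=M_\theta(x,y)v_\theta(y)/v_\theta(x)$. By [HW, Section 4.3], the relative Rényi entropy of order 2 is
$$D_2:=D_2(W_{\theta_0}\|W)=\phi_W(2\theta_0)-2\phi_W(\theta_0).$$

We write $\partial^p$ for the $p$-th derivative in $\theta$ at $\theta_0$, and $\partial'^p$ for that in $\theta'$. The constants $C,c>0$ and $\beta\in(0,1)$ depend only on quantities that are fixed as $n\to\infty$. The symbol $\tilde O$ hides powers of $\log n$. We use $\|\cdot\|$ for the supremum norm and its operator norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. A function $\zeta$ is *centered* if $\sum_yW(x,y)\zeta(x,y)=0$ for all $x$.

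### 2.1. Efficiency bound and asymptotically efficient estimator

Define
$$a_\theta:=u_\theta/\pi,\qquad \xi_\theta(x,y):=h_\theta(x,y)v_\theta(y)-v_\theta(x),\qquad s_{\theta\theta'}(x):=\sum_yW(x,y)\xi_\theta(x,y)\xi_{\theta'}(x,y).$$
For a centered $\zeta$, the derivative of $\phi_W(\theta)$ in the direction $W\circ\zeta$ is $\mathsf E[a_\theta(X_1)\,\xi_\theta\zeta(X_1,X_2)]$. Hence the asymptotic Cramér–Rao bound is $V_0/n$, where
$$V_0:=\partial^p\partial'^p\sum_x\pi(x)a_\theta(x)a_{\theta'}(x)s_{\theta\theta'}(x).$$

The size of the state space enters through
$$\mu_x:=n\pi(x),\qquad q(x):=\frac{1-e^{-\mu_x}}{\mu_x},\qquad K_{\theta\theta'}(x,y):=W(x,y)h_\theta(x,y)h_{\theta'}(x,y)q(y).$$
Let $\rho$ be the spectral radius of $K:=K_{\theta_0\theta_0}$. For $\rho<1$, we define
$$V:=\partial^p\partial'^p\sum_x\pi(x)a_\theta(x)a_{\theta'}(x)\,(1-q(x))\,\big[(I-K_{\theta\theta'})^{-1}s_{\theta\theta'}\big](x).\tag{2.2}$$

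Let $\mathcal U(W)$ be the set of transition matrices $W'$ with $|W'/W-1|\le1/\log n$ entrywise. The local minimax risk is
$$R_{n,T}:=\inf_{\hat\psi}\sup_{W'\in\mathcal U(W)}\mathsf E_{W'}\min\{n(\hat\psi-\psi(W'))^2,\,T\}.$$

**Theorem 2.1.** *Assume $n\le Bk$ and $\rho\le1-1/B$.*

1. *For the estimator $\hat\psi$ in (5.1), the Lévy distance between the law of $\sqrt n(\hat\psi-\psi(W))$ and $N(0,V)$ tends to zero.*
2. *We have $\lim_{T\to\infty}\limsup_{n\to\infty}|R_{n,T}-V|=0$.*

### 2.2. Phase transition and relative Rényi entropy

**Theorem 2.2.** *Assume $p=0$, $n\le Bk$, $D_2\ge1/B$ and $\liminf\rho\ge1$. Then, for every $T$,*
$$\liminf_{n\to\infty}\ \inf_{\hat\psi}\sup_{W'\in\mathcal U(W)}\mathsf P_{W'}\big(\sqrt n\,|\hat\psi-\psi(W')|>T\big)\ge\tfrac12 .$$

If $W$ is bi-stochastic, then $q$ is constant and $\rho=qe^{D_2}$. So, when $n/k\to c\in(0,\infty)$ and $D_2$ converges, the potential function is $\sqrt n$-estimable if and only if
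$$\lim D_2(W_{\theta_0}\|W)<\log\frac{c}{1-e^{-c}}.$$

**Corollary 2.3.**

1. *If $k=o(n)$, a randomized estimator is asymptotically normal with variance $V_0/n$, for any $p$ and $\theta_0$.*
2. *If $n\le Bk$, $p=0$ and $D_2\ge1/B$, then $R_{n,T}\ge V_0+c$ for all large $T$ and $n$.*

**Example 1.** Let $W(x,y)=1/k$, and let $g=g(y)$ have mean $0$ and variance $\sigma^2$. With $\kappa:=\lambda_{\theta+\theta'}/(\lambda_\theta\lambda_{\theta'})$, the sum in (2.2) equals
$$\kappa(\kappa-1)\,\frac{1-q}{1-q\kappa},$$
and the Cramér–Rao bound corresponds to $q=0$. For $p=1$ and $\theta_0=0$, we get $V=V_0=\sigma^2$, so the sample mean stays efficient. For $p=2$ and $\theta_0=0$, we get $V=\mathsf V[g^2]+4\sigma^4/(1-q)$, which diverges as $k/n\to\infty$.

### 2.3. Continuous state space

Now let $\mathcal X=[0,1]$, which represents every nonatomic standard probability space. Let $W$ be a transition density with $B^{-1}\le W\le B$, and let $|g|\le B$. No smoothness is assumed. Put $\sigma^2(W):=\phi_W''(0)$ and $L_n:=\log n/\log\log n$.

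**Theorem 2.4.**

1. *The estimator (7.2), which uses only the values $g(X_t,X_{t+1})$, satisfies uniformly*
$$\mathsf E_W(\hat\sigma^2-\sigma^2(W))^2=(4\sigma^4(W)+o(1))\,L_n/n.$$
2. *For every fixed $W$, $g$ and $r>0$,*
$$\inf_{\hat\sigma^2}\sup_{|W'/W-1|\le r}\mathsf E_{W'}(\hat\sigma^2-\sigma^2(W'))^2\ge(4\sigma^4(W)-o(1))\,L_n/n.$$

## 3. Information quantities on a random tree

In Sections 3–6, we assume $n\le Bk$ unless stated otherwise. Thus $\mu_x\le B^2$ and $q\ge c$.

The entries of $W_{\theta_0}$ are of order $1/k$. So Doeblin's contraction and analytic perturbation of a simple eigenvalue give a complex disc $\mathbb D$ around $\theta_0$, of radius at least $c$, on which $h,a,v$ are analytic and bounded and
$$|M_\theta^j(x,y)-v_\theta(x)u_\theta(y)|\le C\beta^j/k\qquad(j\ge1).\tag{3.1}$$
We shrink $\mathbb D$ and enlarge $\beta$ when necessary. At $\theta_0$, the entries of $a$ and $v$ lie in $[c,C]$. Similarly, the entries of $K^j$ lie in $[c\rho^j/k,\,C\rho^j/k]$ for $j\ge1$.

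We define a random tree $\mathcal T_x$ with root state $x$. The root has $N$ children, where $N-1$ is Poisson with mean $\mu_x$. Each child independently receives a state $x'$ with probability $\pi(x')W(x',x)/\pi(x)$ and carries an independent copy of $\mathcal T_{x'}$. We draw the root state $X$ from $\pi$, and we draw $Y$ from $W(X,\cdot)$ independently of the rest.

For a function $f$ on $\mathcal X$, put $w^f_{0,\theta}(\mathcal T_x):=f(x)$ and
$$w^f_{j,\theta}(\mathcal T_x):=\frac1N\sum_{i=1}^Nh_\theta(x_i,x)\,w^f_{j-1,\theta}(\mathcal T_{x_i}),\tag{3.2}$$
where $x_i$ are the states of the children. The row vector $\bar m_j(x):=\pi(x)\mathsf E[w^f_{j,\theta}|X=x]$ equals $(\pi\circ f)M_\theta^j$. Since $\mathsf E[1/N|X=x]=q(x)$, the row vector $m_j(x):=\pi(x)\mathsf E[w^f_{j,\theta}w^{f'}_{j,\theta'}|X=x]$ satisfies
$$m_j=(1-q)\,\bar m_j\bar m_j'/\pi+m_{j-1}K_{\theta\theta'}.\tag{3.3}$$
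We write $w_{j,\theta}$ when $f=a_\theta$, and we define
$$\Xi_j:=\partial^p\big[w_{j,\theta}\,\xi_\theta(X,Y)\big],\qquad V_j:=\mathsf E\,\Xi_j^2 .$$
For $j=0$, this is the Cramér–Rao bound. The sequence $w_{j,\theta}$ is a martingale, so $V_j$ is nondecreasing.

**Lemma 3.1.** *If $\rho\le1-1/B$, there is $w_{\infty,\theta}$ such that $\|w_{j,\theta}-w_{\infty,\theta}\|_2+\|w^1_{j,\theta}-w_{\infty,\theta}\|_2\le C\beta^j$ on $\mathbb D$. Further, $|V_j-V|\le C\beta^j$.*

*Proof.* On a small disc, $|K_{\theta\theta'}|\le(1+\frac1{2B})K$ entrywise, so its powers decay geometrically. The differences $w_{j+1}-w_j$ and $w_j^1-w_j$ obey the recursion (3.2). For the first, $\bar m_j=0$. For the second, $\bar m_j=(\pi-u_\theta)M_\theta^j=O(\beta^j/k)$ by (3.1). Now (3.3) with $\theta'=\bar\theta$ gives the first claim.

For $f=a_\theta$ and $f'=a_{\theta'}$, (3.3) gives $m_j\to(1-q)\pi a_\theta a_{\theta'}(I-K_{\theta\theta'})^{-1}$ geometrically. Cauchy's formula yields the second claim. ∎

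**Lemma 3.2.** *For $p=0$ and $D_2\ge1/B$,*
$$V_2-V_0\ge c,\qquad V_j\ge c\Big(\rho^j+\min_x(1-q(x))\sum_{i<j}\rho^i\Big).$$

*Proof.* All quantities are taken at $\theta_0$. The matrix $W\circ h^2$ has spectral radius $e^{D_2}$. It is similar to the matrix with entries $W(x,y)h(x,y)^2v(y)^2/v(x)^2$, whose row sums are $1+s/v^2$. Averaging these sums against its normalized left eigenvector, whose entries are $O(1/k)$, gives $\sum_x\pi(x)s(x)\ge c$. Since $V_j=m_js$, iteration of (3.3) gives the second inequality.

The same argument for the reversed chain gives $\sum_x\pi(x)\mathsf V[h(x_1,x)a(x_1)|X=x]\ge c$. By (3.3), $m_1-m_0$ is this summand multiplied by $q(x)$. Hence $V_2-V_1=(m_1-m_0)Ks\ge c$. ∎

## 4. Moments of transition counts

We read times modulo $n$, so that $(X_n,X_1)$ also counts as a transition. Let $N(x,y)$ be the number of transitions from $x$ to $y$, and let $N(x)$ be the number of visits to $x$.

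A *diagram* $G$ is a directed multigraph with at most $\log^3n$ edges. A vertex without outgoing edges is an *end*, and it must have exactly one incoming edge. Every other vertex $v$ is *inner*, with in-degree $i_v$, out-degree $o_v\ge1$ and an integer exponent $c_v\ge0$. We write $d$ for the number of ends and define the *excess*
$$\operatorname{ex}(G):=\sum_{v\text{ inner}}(o_v-1).$$

A labelling $\mathbf x=(x_v)$ by states is *admissible* if the inner vertices have distinct states and no end has one of those states. For such $\mathbf x$, count the ways to give the edges distinct times $t$ so that each edge is labelled $(X_t,X_{t+1})$. Let $R_G(\mathbf x)$ be this count multiplied by $\prod_{v\text{ inner}}N(x_v)^{-c_v}$.

With $P_v$ Poisson of mean $\mu_{x_v}$ and $(P)_r$ the falling factorial, define for every labelling
$$\Omega_G(\mathbf x):=\prod_{\text{edges }v\to v'}W(x_v,x_{v'})\prod_{v\text{ inner}}\Phi_v,\qquad \Phi_v:=\mu_{x_v}^{-i_v}\,\mathsf E\big[(P_v)_{i_v}(P_v)_{o_v}P_v^{-c_v}\big].$$

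**Lemma 4.1.**

1. *For admissible $\mathbf x$, $\mathsf ER_G(\mathbf x)\le(1+\tilde O(1/n))\Omega_G(\mathbf x)$. If $G$ has no directed cycle, then $\mathsf ER_G(\mathbf x)=(1+\tilde O(1/n))\Omega_G(\mathbf x)$.*
2. *Choose a bounded number $d'$ of ends and fix all other labels. Multiply $\mathsf ER_G(\mathbf x)$ by a centered function, bounded by $1$, on the edge into each chosen end. Then the sum over the admissible states of these ends is at most $\tilde O(n^{-d'})\sum\Omega_G(\mathbf x)$ in absolute value. The last sum is over all states of these ends.*

The proof is in Appendix B. We call $G$ a *tree diagram* if it is connected, $d=1$ and $\operatorname{ex}(G)=0$. Its root is the vertex adjacent to the end.

**Lemma 4.2.**

1. *If $G$ has $e$ edges and bounded degrees, then $\sum_{\mathbf x}\Omega_G(\mathbf x)\le C^en^{d-\operatorname{ex}(G)}$. Requiring two given labels to agree multiplies this bound by $1/k$.*
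2. *For a tree diagram and any function $f$ of the labels,*
$$\sum_{\mathbf x}\Omega_G(\mathbf x)f(\mathbf x)=n\,\mathsf E\sum_\iota f(\mathbf x_\iota)\prod_{v\text{ inner}}N_{\iota(v)}^{-c_v}.$$
*Here $\iota$ runs over the root-preserving embeddings of the inner vertices into $\mathcal T_X$, the end has label $Y$, and $N_{\iota(v)}$ is the number of children of $\iota(v)$.*

*Proof.* We have $\Phi_v\le C\mu_{x_v}^{(o_v-i_v)_+}$, and $\sum_{v\text{ inner}}(o_v-i_v)=d$. The number of vertices minus the number of edges is $d-\operatorname{ex}(G)$. Bounding each summand therefore gives $C^ek^{d-\operatorname{ex}(G)}(n/k)^d$, which proves (1).

On the right side of (2), a vertex contributes $\mathsf E[(N)_{i_v}N^{-c_v}]=\mathsf E[P_v(P_v)_{i_v}P_v^{-c_v}]/\mu_{x_v}$. An inner edge $x'\to x$ contributes $\mu_{x'}W(x',x)/\mu_x$, and the root contributes $n\pi(x)=\mu_x$. Together with the edge into the end, these factors multiply to $\Omega_G$. ∎

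## 5. Asymptotically efficient estimator

### 5.1. Construction

Let $L:=\lceil C_0\log n\rceil$, with $C_0$ so large that $\beta^L\le1/n$. Using only self-avoiding paths, we define
$$\hat m_j(\theta):=\sum_{x_0,\dots,x_j\text{ distinct}}\frac{N(x_0)}n\prod_{i=1}^j\frac{N(x_{i-1},x_i)}{N(x_{i-1})}e^{\theta g(x_{i-1},x_i)},\qquad \hat\psi:=\partial^p\log\frac{\hat m_{L+1}(\theta)}{\hat m_L(\theta)}.\tag{5.1}$$
We put $\hat\psi:=0$ when this expression is undefined.

**Remark 1.** The estimator can be evaluated in randomized polynomial time. After adding a constant to $g$, each derivative of $\hat m_j$ is a sum of nonnegative terms over self-avoiding paths. Under a random colouring with $L+2$ colours, a path has distinct colours with probability at least $e^{-L-2}$. The sum over such paths is computed by dynamic programming in time $2^{O(L)}\mathrm{poly}(n)$ [AYZ]. Averaging over polynomially many colourings gives relative error $n^{-2}$ with high probability.

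### 5.2. Evaluation of the error

Let $A_j(f)$ be the sum defining $\hat m_j$, with $h_\theta$ in place of $e^{\theta g}$ and with the extra factor $f(x_j)$. Then $\hat m_j=\lambda_\theta^jA_j(1)$. Put
$$U_{j,\theta}(f):=n\{A_{j+1}(f)-A_j(M_\theta f)\},\qquad \xi_\theta[f](x,y):=h_\theta(x,y)f(y)-M_\theta f(x).$$
The function $\xi_\theta[f]$ is centered, and $\xi_\theta[v_\theta]=\xi_\theta$.

By a *path* we mean times $t_0,\dots,t_j$ such that the states $x_i:=X_{t_i}$ are distinct and $X_{t_i+1}=x_{i+1}$ for $i<j$. Its *last edge* is the transition at time $t_j$, from $x_j$ to $y:=X_{t_j+1}$. There are $N(x_j)$ choices of $t_j$, so
$$U_{j,\theta}(f)=\sum_{\text{paths}}\prod_{i=1}^j\frac{h_\theta(x_{i-1},x_i)}{N(x_i)}\Big\{h_\theta(x_j,y)f(y)1[y\notin\{x_0,\dots,x_j\}]-M_\theta f(x_j)\Big\}.\tag{5.2}$$

**Lemma 5.1.** *Under the assumptions of Theorem 2.1, let $j,j'\le L$, let $\|f\|,\|f'\|\le1$, and let $\theta,\theta'$ be within $1/L$ of $\theta_0$. Then*
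$$\mathsf E\big[U_{j,\theta}(f)U_{j',\theta'}(f')\big]=n\,\mathsf E\big[w^1_{j,\theta}\,\xi_\theta[f]\;w^1_{j',\theta'}\,\xi_{\theta'}[f']\big]+\tilde O(1).$$

*Proof.* We classify the pairs of paths in (5.2) by diagrams. The inner vertices are the distinct states among the $x_i$ and $x_i'$. Edges with the same time are identified. The head of a last edge is an end unless its state is that of an inner vertex.

*Counting the diagrams.* Every maximal common segment of the two paths stops at a vertex of out-degree two or at a last edge. So there are at most $\operatorname{ex}(G)+2$ such segments. Their positions and lengths, and the positions of the two last heads, determine the diagram. Hence at most $(CL)^{3r+8}$ diagrams have excess $r$.

*The weight of a diagram.* Mark the first vertices, the endpoints of common segments, and both endpoints of the last edges. There are $O(r+1)$ marked vertices. An unmarked vertex has $\Phi_v=1$ if it lies on one path, and $\Phi_v=q(x_v)$ if it lies on both.

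Replacing every $|h_\theta|$ by $h_{\theta_0}$ costs at most $(1+C/L)^{2L+2}\le C$. Summing over the unmarked vertices between two marked ones then produces a power of $M_{\theta_0}$ or, up to a bounded factor, a power of $K$. The entries of these powers are $O(1/k)$, because $\rho\le1$. The argument of Lemma 4.2(1), applied to the marked vertices, bounds the total absolute weight by $C^{r+1}n^{d-r}$.

*Distinct last edges.* At each end, the brace in (5.2) is centered, and no other weight depends on the state of that end. Lemma 4.1(2) gains a factor $\tilde O(n^{-d})$. The sum over all such diagrams is $\tilde O(1)$.

*A common last edge.* Here $d\le1$, so all diagrams other than tree diagrams contribute $\tilde O(1)$ in total. For tree diagrams we use the equality in Lemma 4.1(1). Dropping admissibility costs $\tilde O(1)$, as we see by marking two vertices with equal labels. By Lemma 4.2(2), the remaining sum is the expansion of the stated expectation over pairs of descending paths in $\mathcal T_X$. ∎

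*Proof of Theorem 2.1(1).* Let $|\theta-\theta_0|\le1/L$, $f_i:=M_\theta^i1$ and $\bar u:=u_\theta1$. By (3.1), $\|f_i-\bar uv_\theta\|\le C\beta^i$. Also $c\le|\bar u|\le C$. Telescoping gives
$$A_L(1)=A_0(f_L)+\frac1n\sum_{i=0}^{L-1}U_{L-1-i}(f_i).\tag{5.3}$$
By Lemmas 3.1 and 5.1, $\|U_j(f)\|_2\le C\sqrt n\|f\|$. The term $A_0(f_L)$ is a sample mean with expectation $\bar u+O(1/n)$. Hence $\|A_L(1)-\bar u\|_2=\tilde O(n^{-1/2})$.

Subtracting (5.3) from the same identity for $L+1$, we obtain
$$A_{L+1}(1)-A_L(1)=\frac1nU_L(f_L)+\frac1n\sum_{i=1}^L(U_{L-i}-U_L)(f_i-f_{i-1})+O(\beta^L).$$
The same two lemmas give
$$\|(U_{L-i}-U_L)(f_i-f_{i-1})\|_2\le C\beta^i\big(\sqrt n\,\beta^{L-i}+\tilde O(1)\big).$$
So $A_{L+1}(1)-A_L(1)=\bar u\,U_L(v_\theta)/n+\tilde O(1/n)$ in $L^2$. By Cauchy's formula, these estimates also hold for the derivatives at $\theta_0$, with extra powers of $L$. Since $\hat\psi-\psi(W)=\partial^p\log(A_{L+1}(1)/A_L(1))$, we conclude that
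$$\sqrt n(\hat\psi-\psi(W))=Z_L+o_{\mathsf P}(1),\qquad Z_j:=n^{-1/2}\partial^pU_{j,\theta}(v_\theta).$$
Lemmas 3.1 and 5.1 also give $\mathsf E(Z_L-Z_j)^2\le C\beta^{2j}+o(1)$ and $|\mathsf EZ_j^2-V|\le C\beta^j+o(1)$. It remains to show that $Z_j$ is asymptotically normal for fixed $j$.

Expand $\mathsf EZ_j^m$ into its boundedly many diagrams, and group the $m$ last edges by their times. Let $d'$ count the last edges that are alone in their group and lead to an end. By Lemmas 4.1 and 4.2, a diagram contributes $\tilde O(n^{d-d'-\operatorname{ex}(G)-m/2})$.

Here $d-d'$ is at most the number of groups of size at least two. So a diagram is negligible unless all groups are pairs, each pair has an end, and the excess is zero. Such a diagram is a disjoint union of $m/2$ tree diagrams, and $\Omega_G$ factorizes over them. Therefore $\mathsf EZ_j^m=(m-1)!!\,(\mathsf EZ_j^2)^{m/2}+o(1)$ for even $m$, and $\mathsf EZ_j^m=o(1)$ for odd $m$. ∎

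## 6. Lower bound for the estimation error

This section proves the following bound, which needs no assumption on $\rho$.

**Proposition 6.1.** *For every fixed $j$, $\lim_{T\to\infty}\liminf_{n\to\infty}(R_{n,T}-V_j)\ge0$.*

### 6.1. Polynomial scores

A *shape* $\tau$ is a finite tree directed toward its root, with a bounded function $b_e$ on $\mathcal X^2$ attached to each edge $e$. We define $F_\tau(\mathcal T_x)$ recursively, with $F_\tau:=1$ if $\tau$ has no edge.

Suppose that the edges $e_1,\dots,e_r$ enter the root and carry the subtrees $\tau_1,\dots,\tau_r$. For a child $\mathsf c$ with state $x'$, put $f_i(\mathsf c):=b_{e_i}(x',x)F_{\tau_i}(\mathcal T_{x'})$. Then
$$F_\tau:=\sum_{J\subset\{1,\dots,r\}}\ \prod_{i\notin J}\big(-\mu_x\mathsf E[f_i|x]\big)\sum_{(\mathsf c_i)_{i\in J}\text{ distinct children}}\ \prod_{i\in J}f_i(\mathsf c_i).\tag{6.1}$$
A *polynomial score* is a finite sum $\tilde\Xi=\sum_\alpha F_{\tau_\alpha}(\mathcal T_X)\zeta_\alpha(X,Y)$ with centered functions $\zeta_\alpha$.

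**Lemma 6.2.** *For any $j$ and $\varepsilon>0$, there is a polynomial score of depth at most $j$ with $\|\tilde\Xi-\Xi_j\|_2\le\varepsilon$. Its trees, and the bounds on $b_e$ and $\zeta_\alpha$, do not depend on $n$.*

*Proof.* Replace $1/N$ in (3.2) by
$$p_R(N):=\sum_{r\le R}\frac{(-1)^r}{r+1}\binom{N-1}r,$$
and call the result $\tilde w_j$. We have $p_R(N)=1/N$ for $N\le R+1$, and $|p_R(N)|\le2^N$ always. The variable $N$ has uniformly bounded exponential moments and is independent of the subtrees. Induction on $j$ gives $\|\tilde w_j-w_j\|_2\to0$ as $R\to\infty$, uniformly in $n$, in the root state and in $\theta\in\mathbb D$. So $\tilde\Xi:=\partial^p[\tilde w_j\xi_\theta]$ approximates $\Xi_j$.

The quantity $(N-1)_r\sum_{\mathsf c}f(\mathsf c)$ is a sum of $f\otimes1\otimes\dots\otimes1$ over $r+1$ distinct children. By inverting (6.1), every such sum is a combination of the $F_\tau$, with coefficients that are bounded functions of $x$. These coefficients can be absorbed into the function on the next edge, or into $\zeta_\alpha$. Induction and Leibniz's rule show that $\tilde\Xi$ is a polynomial score. ∎

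We fix such a score and define
$$\Delta(\theta):=\sum_{\alpha:\ \tau_\alpha\text{ is a path}}u_\theta(M_\theta\circ b_1)\cdots(M_\theta\circ b_r)(M_\theta\circ\zeta_\alpha)v_\theta .$$
Here $b_1,\dots,b_r$ are the edge functions of $\tau_\alpha$ from the leaf to the root, and $r=0$ is allowed.

**Lemma 6.3.** *We have $\partial^p\Delta=\mathsf E[\Xi_j\tilde\Xi]$.*

*Proof.* The law of $N$ is the size-biased Poisson law. Hence
$$\mathsf E[w_jF_\tau|x]=\mu_x^{-1}\,\mathsf E_{\rm Poi}\Big[F_\tau\sum_{\mathsf c}h\,w_{j-1}(\mathsf c)\Big],$$
where under $\mathsf E_{\rm Poi}$ the children of the root form a Poisson process of total mass $\mu_x$. For this process, (6.1) is the multiple Wiener–Itô integral of $f_1\otimes\dots\otimes f_r$.

Such integrals of different orders are orthogonal, and the first-order integral is an isometry [LP, Chapter 12]. So the expectation is $0$ for $r\ge2$, it is $\mathsf E[h\,w_{j-1}f_1|x]$ for $r=1$, and it is $a_\theta(x)$ for $r=0$. We iterate this and use $\sum_yW\xi_\theta\zeta=(M_\theta\circ\zeta)v_\theta$ to get $\mathsf E[w_{j,\theta}\xi_\theta\tilde\Xi]=\Delta(\theta)$. ∎

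### 6.2. A mixture of transition matrices

For each edge $e$ of each shape $\tau_\alpha$ and each state $x$, draw an independent uniform sign $\omega_e(x)$. For a vertex $v$ of a shape, let $\omega^v(x)$ be the product of $\omega_e(x)$ over the edges entering $v$. With $v(e)$ the tail of $e$, define
$$r_e(x,y):=\omega^{v(e)}(x)\Big\{b_e(x,y)\omega_e(y)-\sum_{y'}W(x,y')b_e(x,y')\omega_e(y')\Big\},$$
$$r_\alpha(x,y):=\omega^{\mathrm{root}(\tau_\alpha)}(x)\,\zeta_\alpha(x,y).$$
All these functions are centered.

Let $m$ be a common multiple of the nonzero edge numbers $|\tau_\alpha|$. Put $z_\alpha:=z^m$ if $|\tau_\alpha|=0$, and $z_\alpha:=1$ otherwise. Define
$$W_{\omega,\delta}:=W\circ(1+r'+\delta r''),\qquad r':=\sum_\alpha\sum_{e\in\tau_\alpha}z^{m/|\tau_\alpha|}r_e,\qquad r'':=\sum_\alpha z_\alpha r_\alpha .$$
We take $z:=n^{-1/(8m)}$ and $\delta:=\gamma n^{-3/8}$, where the parameter $\gamma$ ranges over a fixed interval $[-T_0,T_0]$. Then $\delta z^m=\gamma/\sqrt n$, and $W_{\omega,\delta}\in\mathcal U(W)$ for large $n$. Let $Q_\gamma$ be the law of the stationary trajectory, averaged over $\omega$.

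**Lemma 6.4.** *Uniformly in $\gamma$, $\ \big\|\psi(W_{\omega,\delta})-\psi(W)-\gamma\,\partial^p\Delta/\sqrt n\big\|_2=o(n^{-1/2})$.*

**Lemma 6.5.** *Uniformly in $\gamma$, the Fisher information of $\{Q_\gamma\}$ is at most $\mathsf E\tilde\Xi^2+o(1)$.*

*Proof of Lemma 6.4.* By Cauchy's formula, it suffices to treat $\phi(\theta)$ uniformly in $\theta\in\mathbb D$. Put $A:=M\circ r'$, $A_0:=M\circ r''$ and $\epsilon:=\sqrt{\log k/k}$. By Hoeffding's inequality, with probability at least $1-k^{-2}$, all the sums subtracted in the $r_e$ are $O(\epsilon)$ and $\|AM\|\le Cz\epsilon$. The complementary event is negligible.

The row vector $u':=u(I-A)^{-1}$ satisfies $u'(M+A)=u'+u'AM$. Let $\lambda'$ and $v'$ be the leading eigenvalue and eigenvector of $M+A+\delta A_0$, with $uv'=1$. Since $Av=AMv$, the spectral gap gives $\|v'-v\|\le C(z\epsilon+|\delta|)$. Applying $u'$ to the eigenvalue equation yields
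$$\lambda'-1=\delta\,u'A_0v+O(z\epsilon+\delta^2)=\delta\sum_{i=0}^muA^iA_0v+o(n^{-1/2}).$$
Deleting the subtracted sums from $A$ changes this by $O(\delta\epsilon)$. After the deletion, the signs at one state affect $uA^iA_0v$ by $O(1/k)$. Its variance is therefore $O(1/k)$.

To find its mean, expand it over sequences of states. Sequences with a repeated state contribute $O(1/k)$. For distinct states, consider a term with factors $r_{e_1},\dots,r_{e_i},r_\alpha$. Its signs have nonzero mean only if $v(e_1)$ is a leaf and each $e_l$ is the only edge entering the next vertex. This means that $\tau_\alpha$ is the path $e_1,\dots,e_i$.

Hence the sum has mean $z^m\Delta(\theta)+O(1/k)$. Since $\phi_{W_{\omega,\delta}}-\phi_W=\log\lambda'$, the lemma follows. ∎

For Lemma 6.5 we use the following fact, which is proved in Appendix C.

**Lemma 6.6.** *Consider finitely many factors $1+\sum_Ic_{t,I}\omega_I$, indexed by $t$. Here $\omega_I$ is the product of the independent uniform signs in a set $I$, and $c_{t,I}\in\mathbb C$. Assume that $\sum_I|c_{t,I}|\le1/5$ for each $t$, and that $\sum_t\sum_{I\ni i}|c_{t,I}|\le1/5$ for each sign $i$. Then the expectation of the product is nonzero. Deleting one factor changes its logarithm by at most $1$ in absolute value.*

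*Proof of Lemma 6.5.* We proceed in four steps.

*Step 1: analyticity of the likelihood.* The density of $Q_\gamma$ relative to the chain $W$ is
$$Z(z,\delta)=\mathsf E_\omega\,\frac{\pi_{\omega,\delta}(X_1)}{\pi(X_1)}\prod_{t=1}^{n-1}(1+r'+\delta r'')(X_t,X_{t+1}).$$
Let $Z^\circ$ be the same expression with the first factor replaced by the factor for $(X_n,X_1)$. The stationary distribution has the expansion
$$\pi_{\omega,\delta}=\pi\sum_{i\ge0}\big[(W_{\omega,\delta}-W)(I-W+1\pi)^{-1}\big]^i .$$
So every factor, including the first, has the form in Lemma 6.6, with total coefficient weight $O(|z|+|\delta|)$.

Let $\mathcal G$ be the event $\max_xN(x)\le\log^2n$. Its complement has probability smaller than every power of $1/n$. The score and the statistics below are polynomially bounded, so we may ignore this complement.

On $\mathcal G$, the monomials containing a given sign have total weight $O((|z|+|\delta|)\log^2n)$. Thus Lemma 6.6 applies for complex $|z|,|\delta|\le\log^{-3}n$, and it gives $|\log Z-\log Z^\circ|\le2$. If two trajectories in $\mathcal G$ differ at $D$ times, their products agree after deleting $2D$ factors from each. So $\log Z^\circ$ is $4$-Lipschitz on $\mathcal G$ for the Hamming distance.

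*Step 2: the leading term of the score.* Flipping all the signs $\omega_e(\cdot)$ negates $r_e$ and the term belonging to the head of $e$, and nothing else. Hence a nonvanishing term linear in $\delta$ and containing $r_\alpha$ contains each $r_e$, $e\in\tau_\alpha$, an odd number of times. Therefore
$$\frac{\partial}{\partial\delta}\log Z^\circ(z,0)=z^mS+O(z^{m+1})$$
as a power series in $z$, where
$$S=\sum_\alpha\sum_{t_0,(t_e)\text{ distinct}}\zeta_\alpha(X_{t_0},X_{t_0+1})\prod_{e\in\tau_\alpha}b_e(X_{t_e},y_e)\big\{1[X_{t_e+1}=y_e]-W(X_{t_e},y_e)\big\}.\tag{6.2}$$
Here $y_e:=X_{t_0}$ if $e$ enters the root, and $y_e:=X_{t_{e'}}$ if $e'$ is the edge following $e$.

Apply Cauchy's estimates to the difference of $\log Z^\circ$ between two trajectories. They show that $S$ is $\tilde O(1)$-Lipschitz on $\mathcal G$. They also show that, on $\mathcal G$,
$$\frac{\partial}{\partial\delta}\log Z=z^mS+S_1+\tilde O(1),\tag{6.3}$$
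where $S_1$ has Lipschitz constant $\tilde O(z^{m+1}+|\delta|)=o(z^m)$. We extend these functions from $\mathcal G$ to $\mathcal X^n$ with the same Lipschitz constants.

*Step 3: variances of Lipschitz functions.* Let $f$ be $1$-Lipschitz. Given $\omega$, Doeblin coupling bounds the increments of the Doob martingale of $f$, so $\mathsf V[f|\omega]\le Cn$.

Flipping one sign changes one row of $W_{\omega,\delta}$ by $O(z)$ in total variation, and every other row by $O(z/k)$. The two stationary chains can thus be coupled with $O(nz/k)$ disagreements on average. The Efron–Stein inequality gives $\mathsf V\,\mathsf E[f|\omega]\le Cnz^2$.

We apply these bounds to $S$ and $S_1$ in (6.3), and use $d\delta/d\gamma=n^{-1/2}z^{-m}$. It then suffices to prove that $\mathsf V[S|\omega]\le n(\mathsf E\tilde\Xi^2+o(1))$ uniformly in $\omega$.

*Step 4: the variance of $S$.* Fix $\omega$ and put $W':=W_{\omega,\delta}$. Let $S'$ be (6.2) with each $\zeta_\alpha$ recentered under $W'$. This changes $\zeta_\alpha$ by $O(z)$. The Lipschitz bound of Step 2 did not use centering, so $S-S'$ is $\tilde O(z)$-Lipschitz and has variance $o(n)$.

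We evaluate $\mathsf E_{W'}S'^2$ by diagrams. Expand the braces in (6.2), and call $e$ *cut* when its second term is chosen. A cut edge has weight $O(1/n)$, and its head is unconstrained. If the two copies of $S'$ have $\nu$ cut edges in total, a diagram contributes $O(n^{d-\operatorname{ex}(G)-\nu})$. Every end is the head of a cut edge or of a root edge, that is, an edge at time $t_0$.

Suppose that the two root edges have different times. Then Lemma 4.1(2) applies to every end that is not the head of a cut edge. At most $\nu$ other ends remain, so the contribution is $\tilde O(1)$.

Suppose that the root edges coincide. Then $d\le\nu+1$, and the contribution is $O(1)$ unless $d=\nu+1$ and $\operatorname{ex}(G)=0$. In that case the diagram is a disjoint union of tree diagrams. One is the superposition of the two pieces containing the root edge. Each of the others is a single piece that ends with a cut edge.

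For these diagrams, we may drop admissibility, replace $W'$ by $W$ and restore $\zeta_\alpha$, at a total cost $o(n)$. By Lemma 4.2(2), summing the pieces behind a cut edge $e$ produces exactly the factor $-\mu_{y_e}\mathsf E[f_i|y_e]$ in (6.1). The root component produces the expectation of the product of the two remaining sums over children. Thus the total is $n\,\mathsf E\tilde\Xi^2+o(n)$. ∎

### 6.3. Proofs of the main statements

*Proof of Proposition 6.1.* Give $\gamma$ the density $T_0^{-1}\cos^2(\pi\gamma/2T_0)$, whose Fisher information is $\pi^2/T_0^2$. By the van Trees inequality [GL], the Bayes mean square error for $\gamma$ is at least the reciprocal of the sum of the prior information and the average Fisher information. By Lemma 6.5, this is at least $(\mathsf E\tilde\Xi^2+\pi^2/T_0^2+o(1))^{-1}$.

From any $\hat\psi$, estimate $\gamma$ by $\sqrt n(\hat\psi-\psi(W))/\partial^p\Delta$, clipped to $[-T_0,T_0]$. For $T\ge4T_0^2(\partial^p\Delta)^2$, Lemmas 6.3 and 6.4 give
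$$R_{n,T}\ge\frac{(\mathsf E[\Xi_j\tilde\Xi])^2}{\mathsf E\tilde\Xi^2+\pi^2/T_0^2}-o(1).$$
This is trivial if $\partial^p\Delta=0$. Now let $\varepsilon\to0$ in Lemma 6.2, and then let $T_0\to\infty$. ∎

*Proof of Theorem 2.1(2).* The lower bound follows from Proposition 6.1 and Lemma 3.1. Every $W'\in\mathcal U(W)$ satisfies the assumptions with $2B$ in place of $B$, and its value of (2.2) is $V+o(1)$. So part (1) gives the upper bound. ∎

*Proof of Theorem 2.2.* Pass to a subsequence on which $n/k$ converges. If the limit is positive, then $\min(1-q)\ge c$. If it is zero, then $\rho=e^{D_2}+o(1)\ge1+c$. In both cases, Lemma 3.2 shows that $\liminf_nV_j\to\infty$ as $j\to\infty$.

Take $\varepsilon=1$ in Lemma 6.2, and compare the two values $\gamma=\pm2T/\Delta(\theta_0)$. By Lemma 6.4, the targets are within $o_{\mathsf P}(n^{-1/2})$ of $\psi(W)\pm2T/\sqrt n$. The total variation distance between the two mixtures is at most half the integral of the square root of the Fisher information. By Lemmas 6.3 and 6.5, this is $O(T/\sqrt{V_j})+o(1)$. Le Cam's two-point bound and $j\to\infty$ complete the proof. ∎

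*Proof of Corollary 2.3.* Part (2) follows from Proposition 6.1 with $j=2$ and Lemma 3.2.

For part (1), fix a large $b$. Attach to each observation an independent uniform label from a set of size $\lceil n/(bk)\rceil$. The enlarged chain satisfies (2.1) and has the same $\phi_W$ and $V_0$. It has $q=O(1/b)$, so $\rho\le1/2$ and $V=V_0+O(1/b)$. Apply Theorem 2.1(1), and let $b\to\infty$ slowly. ∎

## 7. Continuous case

### 7.1. Estimation with an extrapolated lag window

Let $\gamma_j$ be the autocovariances of $Y_t:=g(X_t,X_{t+1})$, and put $G(z):=\sum_{j\ge1}\gamma_jz^j$. Then $\sigma^2=\gamma_0+2G(1)$. The Markov property gives $G(z)=z\langle f_1,(I-zA)^{-1}f_2\rangle$ with bounded functions $f_1,f_2$, where $A$ has kernel $W(x,y)-\pi(y)$. This operator has Hilbert–Schmidt norm at most $B$, and its eigenvalues $\lambda_i$ satisfy $|\lambda_i|\le1-1/B$.

We use Carleman's inequalities [DS, Section XI.6]. They state that $\det_2(I-zA)=\prod_i(1-z\lambda_i)e^{z\lambda_i}$ and $\det_2(I-zA)\,(I-zA)^{-1}$ are entire, with norms at most $\exp\{(1+|z|^2\|A\|_{\rm HS}^2)/2\}$.

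Since $\sum|\lambda_i|^2\le B^2$, we have $|\det_2(I-A)|\ge c$. Put $D(z):=\det_2(I-zA)/\det_2(I-A)$. Writing $[F]_i$ for Taylor coefficients, Cauchy's estimate on $|z|=\sqrt i$ gives
$$|[D]_i|,\ |[DG]_i|\le\epsilon_i:=C_1^{i+1}i^{-i/2},\tag{7.1}$$
where $C_1$ depends only on $B$, and $0^0=1$.

In this section, $L$ is the least integer $\ge3$ with $(L/\log L)^L\ge n$. Then $L\sim L_n$, and $C^LL^{-L/2}=o(n^{-1/2})$ for every $C$. Let $\hat\gamma_j$ be the sample autocovariances over the common range $1\le t<n-L$, and put $\hat G(z):=\sum_{j=1}^L\hat\gamma_jz^j$.

Choose a real polynomial $\tilde D$ of degree at most $L$ by the following linear program. Minimize $\eta\ge0$ subject to
$$\tilde D(1)=1,\qquad|[\tilde D]_j|\le2\epsilon_j,\qquad|[\tilde D\hat G]_j|\le2\epsilon_j+\eta\qquad(0\le j\le L).$$
Our estimator is
$$\hat\sigma^2:=\hat\gamma_0+2\sum_{j=1}^L\hat\gamma_j\big([\tilde D]_0+\dots+[\tilde D]_{L-j}\big).\tag{7.2}$$

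*Proof of Theorem 2.4(1).* Put $e_j:=\hat\gamma_j-\gamma_j$ and $e^*:=\max_{j\le L}|e_j|$. Replacing the sample mean by the true mean changes each $\hat\gamma_j$ by $O(1/n)$ in $L^2$. After this replacement, the $e_j$ have mean zero and are sub-Gaussian with variance proxy $C/n$, by the martingale argument in Step 3 above. Hence $\mathsf E(e^*)^2=O(\log L/n)$.

The truncation of $D$, rescaled to equal $1$ at $z=1$, is feasible with $\eta\le Ce^*$ by (7.1). So there is a polynomial $\tilde N$ of degree at most $L$, with $|[\tilde N]_j|\le2\epsilon_j$, such that $r:=\tilde DG-\tilde N$ satisfies $|[r]_j|\le Ce^*$ for $j\le L$.

The function $Dr=\tilde D(DG)-D\tilde N$ is entire and bounded by $Ce^{C|z|^2}$. Its coefficients beyond $L$ therefore sum to $o(n^{-1/2})$. As $D(1)=1$ and the tails of $\sum_i[D]_i$ are summable,
$$r(1)=\sum_{j\le L}[r]_j\sum_{i\le L-j}[D]_i+o(n^{-1/2})=\sum_{j\le L}[r]_j+O(e^*)+o(n^{-1/2}).$$
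Since $r(1)=G(1)-\tilde N(1)$, this says that $G(1)=\sum_{j\le L}[\tilde DG]_j+O(e^*)+o(n^{-1/2})$. The sum in (7.2) is $\sum_{j\le L}[\tilde D\hat G]_j$, and the tails of $\sum_i[\tilde D]_i$ are also summable. Thus
$$\hat\sigma^2-\sigma^2=2\sum_{j=1}^Le_j+O(e^*)+o(n^{-1/2}).$$

Uniform geometric mixing makes the autocovariances decay geometrically and the fourth cumulants summable. With the true mean in place of the sample mean, this gives
$$n\,\mathsf V\Big[\sum_{j=1}^Le_j\Big]=\sum_{j,l=1}^L\sum_{t\in\mathbb Z}(\gamma_t\gamma_{t+l-j}+\gamma_{t+l}\gamma_{t-j})+O(1)=L\sigma^4+O(1).$$
The claim follows because $\log L=o(L)$. ∎

### 7.2. Lower bound

*Proof of Theorem 2.4(2).* We may assume $\sigma^2>0$. By Poisson's equation, $g$ differs from a bounded centered function $\xi$ by a constant and a term $f(y)-f(x)$. Hence $g$ and $\xi$ have the same asymptotic variance under every chain below, and $\mathsf E_W\xi^2=\sigma^2$. Fix $\varepsilon\in(0,1)$ and put $J:=\lfloor(1-\varepsilon)L_n\rfloor$.

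*Step 1: a chain with hidden labels.* Take Walsh functions $\chi_0=1,\chi_1,\dots,\chi_J$ on a label set of size at most $2J$. They take the values $\pm1$ and are orthonormal under the uniform law. Multiplying $\chi_1,\dots,\chi_J$ by random signs and applying Hoeffding's inequality, we can arrange that
$$\Big|\sum_{l=2}^J\chi_{l-1}(s)\chi_l(s')\Big|\le C\sqrt{J\log J}\qquad\text{for all }s,s'.$$
Put $\kappa:=1/(\sqrt J\log J)$. For $|\tau|\le n^{-1/2}$, define a transition density from $(x,s)$ to $(y,s')$ by
$$W(x,y)\Big[1+\kappa\,\xi(x,y)\chi_1(s')+\kappa\sum_{l=2}^J\chi_{l-1}(s)\chi_l(s')+\tau\,\xi(x,y)\sum_{l=1}^J\kappa^{-l}\chi_l(s)\Big].\tag{7.3}$$
It integrates to one. The bracket is $1+o(1)$ uniformly, because $\kappa^{-J}=n^{(1-\varepsilon)/2+o(1)}$.

Start the chain from $\pi$ with a uniform label, and hide the labels. Let $\xi_t$ be the value of $\xi$ on the $t$-th transition, and put $\Sigma_t:=\sum_{l=1}^J\xi_{t-l}$. Terms before the start are omitted. By orthonormality, the likelihood ratio $Z_t$ of the first $t$ transitions relative to $W$ satisfies
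$$Z_t=Z_{t-1}+\tau\,\xi_t\sum_{l=1}^J\xi_{t-l}Z_{t-l-1}.$$
Induction on $t$ gives
$$\frac{Z_t}{Z_{t-1}}=1+\tau\xi_t\Sigma_t+\tilde O(\tau^2),\qquad\frac{\partial}{\partial\tau}\log\frac{Z_t}{Z_{t-1}}=\xi_t\Sigma_t+\tilde O(\tau).\tag{7.4}$$

*Step 2: information and change of the target.* Let $\Lambda:=\lceil C\log n\rceil$ with $C$ large. Let $F$ be a bounded function of the transitions at times $-\Lambda,\dots,0$, long after the start. Conditioning on the past at time $-3\Lambda$, and using (7.4) and the mixing of $W$, we obtain
$$\mathsf E_\tau F=\mathsf E_WF+\tau\sum_{-2\Lambda<t\le0}\mathsf E_W[F\xi_t\Sigma_t]+\tilde O(1/n).\tag{7.5}$$

Under $W$, the $\xi_t$ are martingale differences. Moreover, $\xi_0^2$ is nearly independent of all but the last $C\log\Lambda$ of the preceding terms. Therefore
$$\mathsf E_W\Big[\xi_0^2\,\Sigma_0\sum_{i=1}^I\xi_{-i}\Big]=J\sigma^4+o(J)\qquad(J\le I\le\Lambda).\tag{7.6}$$
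By (7.4)–(7.6), the Fisher information for $\tau$ in $n+\Lambda$ observations is $n(J\sigma^4+o(J))$.

Let $\sigma^2(\tau)$ be the asymptotic variance under (7.3). Covariances beyond lag $\Lambda$ are negligible, and $\mathsf E_\tau\xi_0=\tilde O(n^{-1/2})$. Apply (7.5) to $F=\xi_0\xi_{-i}$. For $i\ge1$, only the term $t=0$ survives. For $i=0$, the sum is $O(\sqrt J)$ by mixing. Hence (7.6) gives
$$\sigma^2(\tau)=\sigma^2+\tau\,(2J\sigma^4+o(J))+\tilde O(1/n),$$
where the slope does not depend on $\tau$. The van Trees inequality on $[-n^{-1/2},n^{-1/2}]$ now bounds the Bayes risk for $\sigma^2(\tau)$ from below by $(4\sigma^4+o(1))J/n$.

*Step 3: removal of the labels.* Divide $[0,1]$ into $N$ equal intervals and give them independent uniform labels. Substitute the labels of $x$ and $y$ into (7.3), and normalize each row. This produces a random transition density $W'$ with $|W'/W-1|\le r$ for large $n$.

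Fix $n$ and let $N\to\infty$. The row normalizers tend to $1$ in $L^2$, uniformly in $x$. Almost every finite sequence of points eventually lies in distinct intervals. So the averaged law of any finite trajectory started from $\pi$ converges in total variation to that of the hidden model.

The same argument for two trajectories shows that expectations of bounded functions of finitely many steps converge in $L^2$. By uniform mixing, $\sigma^2(W')\to\sigma^2(\tau)$ in $L^2$.

Finally, the last $n$ of the $n+\Lambda$ observations are within $n^{-2}$ of the stationary law in total variation. Estimators may be clipped to a bounded interval. So the Bayes bound of Step 2 applies to the supremum in the theorem, and we let $\varepsilon\to0$. ∎

## 8. Conclusion

We have determined how the cardinality of the state space affects estimation of the information geometry of an unknown Markov chain. For the potential function, the Cramér–Rao bound is the correct bound exactly when $k=o(n)$. For $k$ proportional to $n$, it is replaced by (2.2), and for bi-stochastic matrices the relative Rényi entropy of order 2 locates the point where the rate $\sqrt n$ is lost. On a continuous space, the asymptotic variance has minimax risk $(4+o(1))\sigma^4L_n/n$.

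These results concern an unknown transition matrix. They do not conflict with an extension of [HW] to a known finite-dimensional family on a continuous space. We have assumed bounded generators and two-sided bounds on the transition density. We have not determined the exact risk beyond the threshold in Theorem 2.2, or the crossover between Example 1 and Theorem 2.4 when $k/n\to\infty$.

## Appendix A. Relation with existing results

The efficiency theory in [HW] is for a fixed state space, as is the plug-in theory in [GTV]. Greenwood and Wefelmeyer [GW] proved the efficiency of sample means on general spaces, which agrees with the case $p=1$, $\theta_0=0$. Fan and Glynn [FG] obtain efficient estimators on general spaces when the chain is a known recursion with observed noise. Estimation of the potential function as a large deviation quantity is studied in [DM] and the references there.

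Ritov and Bickel [RB] showed that a finite information bound may be unattainable. Higher-order influence functions and priors built from random signs are developed in [RLTV], and [ZBHK] gives minimax rates for causal effects with many categories. In policy evaluation, [KU] compares Markov and non-Markov efficiency bounds, [CR] quantifies the gain from pooling trajectories in a fixed chain, and [HuW] gives polynomial rates with hidden states. To our knowledge, these works do not give exact constants when each state is visited a bounded number of times.

The closest spectral result is due to Bordenave, Coste and Nadakuditi [BCN]. For independently sampled entries of a sparse matrix, they find a detection threshold governed by a second-moment matrix, analogous to our $K$. Theorems 2.1 and 2.2 concern a single trajectory, give the limiting variance, and bound all estimators from below. The use of self-avoiding paths comes from community detection [Ma], and their evaluation by colour coding from [HS]. The induction in Appendix C follows Dobrushin's method [Do].

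Under geometric decay of autocovariances, flat-top lag windows give mean square error $O(\log n/n)$ [PR], and [BS] gives shape-constrained estimators for reversible chains. Theorem 2.4 improves the rate $\log n/n$ for bounded densities and identifies the optimal constant. Superexponential approximation by Fredholm determinants is known in numerical dynamics [JP], where the operator is given. Stable extrapolation of entire functions is studied in [BDM].

## Appendix B. Proof of Lemma 4.1

Let $G$ have $e$ edges. An assignment of times matches an incoming and an outgoing edge at $v$ when their times are consecutive. These matchings join the edges into $m$ words that occupy disjoint time intervals. A matching that forms a closed chain cannot occur, since $e<n$. If $G$ has no directed cycle, no matching forms one.

Fix matchings without closed chains. Let $N'(x)$ count the visits to $x$ outside the words. Let $z:\mathcal X\to[0,1]$ equal $1$ off the inner states, and put $\kappa:=\sum_x\pi(x)(1-z(x))=\tilde O(1/n)$. We claim that, uniformly in $z$,
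$$\sum_{\text{placements}}\mathsf E\Big[1[\text{the words occur}]\prod_xz(x)^{N'(x)}\Big]=(1+\tilde O(1/n))\,e^{-n\kappa}\prod_{\text{words}}\mu_{\text{first letter}}\prod_{\text{edges}}W.\tag{B.1}$$

The law of the trajectory is a cyclic product of transition matrices, in which the factor for $(X_n,X_1)$ is $1\pi$ instead of $W$. For a given placement, the expectation is thus a product of edge factors and gap factors. A gap of $\ell\ge1$ steps from $y$ to $x'$ contributes
$$\big[(W\operatorname{diag}z)^{\ell-1}W\big](y,x')=\pi(x')e^{-\ell\kappa}\big(1+O(\beta^\ell)+\tilde O(1/n)\big).\tag{B.2}$$

To see (B.2), normalize the row after each step. Multiplication by $z$ moves it by $\tilde O(1/n)$ in $\ell^1$, and $W$ contracts it toward $\pi$. So after $i$ steps, it equals $\pi(1+O(\beta^i)+\tilde O(1/n))$ entrywise. At that step, its mass is multiplied by $1-\kappa(1+O(\beta^i)+\tilde O(1/n))$. The same argument works if one factor $W$ is replaced by $1\pi$.

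There are $n(m-1)!\binom{n-e-1}{m-1}=n^m(1+\tilde O(1/n))$ placements. Under a uniform placement, any $r<m$ gaps take prescribed values with probability at most $(Cm/n)^r$. All the gaps sum to $n-e$. Hence, for every set $I$ of gaps,
$$\mathsf E\prod_{i\in I}\beta^{\ell_i}\le(Cm/n)^{|I|}.\tag{B.3}$$
Independently of the gaps, the pair $(X_n,X_1)$ falls on a given edge with probability $1/n$. It then changes one edge factor by a bounded ratio. Multiplying (B.2) over the gaps and using (B.3) proves (B.1).

If $m_v$ pairs are matched at $v$, then $N(x_v)=i_v+o_v-m_v+N'(x_v)$. For $A\ge1$, the function $N'\mapsto(A+N')^{-c}$ is an integral of $z^{N'}$ against a positive measure on $[0,1]$. Also, $e^{-n\kappa}=\mathsf E\prod_vz(x_v)^{P_v}$. So (B.1) lets us replace each $N'(x_v)$ by $P_v$. Summing over all matchings at $v$, with $\mu=\mu_{x_v}$, gives
$$\sum_{r}\binom{i_v}r\binom{o_v}r\,r!\,\mu^{o_v-r}\,\mathsf E(i_v+o_v-r+P_v)^{-c_v}=\Phi_v .$$
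Here we used $(P)_i(P)_o=\sum_r\binom ir\binom or r!\,(P)_{i+o-r}$ and $\mathsf E[(P)_lf(P)]=\mu^l\mathsf Ef(P+l)$. Omitting the matchings with closed chains only decreases the sum. This proves (1).

For (2), note that an end is the last letter of its word. Its state $y$ enters only through $W(x,y)\zeta(x,y)$ and the following gap factor. Different ends precede different gaps.

The leading term of (B.2) does not depend on $y$, and the excluded states have total probability $\tilde O(1/n)$. Since $\zeta$ is centered, summation over $y$ gains a factor $O(\beta^\ell)+\tilde O(1/n)$, unless this edge is the pair $(X_n,X_1)$. That exception has probability $1/n$. By (B.3), the average gain for $d'$ ends is $\tilde O(n^{-d'})$. Integrating over $z$ and summing over matchings proves (2). ∎

## Appendix C. Proof of Lemma 6.6

For a set $\mathcal A$ of pairs $\mathsf p=(t,I)$, retain only the corresponding monomials in the factors. Let $Z(\mathcal A;R)$ be the expectation of the resulting product times $\omega_R$, and put $Z(\mathcal A):=Z(\mathcal A;\emptyset)$. Let $\mathcal A_t$ be $\mathcal A$ with all monomials of factor $t$ deleted. For $\mathsf p=(t,I)\in\mathcal A$,
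$$Z(\mathcal A;R)=Z(\mathcal A\setminus\mathsf p;R)+c_{\mathsf p}\,Z(\mathcal A_t;R\triangle I).\tag{C.1}$$
We prove the following two statements by induction on $|\mathcal A|$:
$$\text{(a) }\ |Z(\mathcal A)-Z(\mathcal A\setminus\mathsf p)|\le2|c_{\mathsf p}|\,|Z(\mathcal A\setminus\mathsf p)|,\qquad\text{(b) }\ |Z(\mathcal A;R)|\le|Z(\mathcal A)|.$$
Both hold for the empty set. By (a), deleting monomials of total weight $w<1/2$ multiplies $|Z|$ by at most $(1-2w)^{-1}$.

For (a), use (C.1) and the induction hypothesis. They bound the left side by $|c_{\mathsf p}||Z(\mathcal A_t)|\le\frac53|c_{\mathsf p}||Z(\mathcal A\setminus\mathsf p)|$.

For (b), take $i\in R$ and use (C.1) to remove, one at a time, the monomials containing $i$. When none remains, the expectation is zero. Each resulting term involves a set obtained from $\mathcal A$ by deleting weight at most $2/5$. Hence
$$|Z(\mathcal A;R)|\le\tfrac15\big(1-\tfrac45\big)^{-1}|Z(\mathcal A)|=|Z(\mathcal A)|.$$

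Finally, (a) shows that $Z\ne0$. It also shows that deleting one factor changes $\log Z$ by at most $-\log(1-\frac25)<1$. ∎
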